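\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}
\newtheorem{exam}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\1{\mathbf{1}}
\def\F{\mathcal{F}}
\def\w{\omega}
\def\bw{\bar\omega}
\def\eps{\varepsilon}
\def\ts{{\theta^\star}}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}

\begin{document}

\title{Consistent estimation for random walk\\ in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe one path of a nearest neighbour walk in a uniformly elliptic environment, about which nothing else is assumed. We construct an estimator that asymptotically recovers the empirical law of the environment seen from the particle, for every such environment on $\Z^d$. On a finitely generated group, an estimator with this property exists if and only if the growth is subexponential. We also prove that one path on $\Z^d$ determines the law of any environment with a finite range of dependence, or more generally with a weak concentration property, in every dimension and every regime. The maximum likelihood estimator is strongly consistent in such models. Ergodicity alone is enough to determine the law if and only if $d=1$.
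\end{abstract}

\section{Introduction}

A random walk in random environment (RWRE) describes the motion of a particle in a disordered medium. The model goes back to the work of \cite{Chernov} on DNA replication. Experiments such as DNA unzipping \citep{Balda} have since raised the inverse problem: the motion is recorded, the medium is hidden, and one would like to know what the medium looks like.

The first answer is due to \cite{AdEn}, who recovered the moments of an independent and identically distributed (i.i.d.) environment from a single path. \cite{CFLLM} proved that the maximum likelihood estimator (MLE) is consistent for a ballistic walk on $\Z$ in a parametric i.i.d.\ environment. This was followed by asymptotic normality \citep{FLM}, by the sub-ballistic and recurrent regimes \citep{FGL,CFLL}, and by nonparametric estimators \citep{DL,HLM}. Beyond independence, the closest work is that of \cite{ALM}, on the ballistic walk on $\Z$ in a Markov environment.

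These results rest on the factorisation of the likelihood over the sites, or on the branching structure of the one dimensional walk. Neither is available for a dependent medium in dimension $d\ge2$, where we know of no earlier consistency result. Two difficulties appear there. First, the walk chooses the sites that it inspects, and a transient walk inspects a typical site only a few times. Second, the law of a transient path does not determine the law of the transition probabilities. A Markov chain can be a mixture of its own Doob transforms, and an observer cannot tell the chain from the mixture. This is why de Finetti's theorem for Markov chains assumes recurrence \citep{DF}.

In the present work, we show that the problem can be solved with no probabilistic assumption on the medium. A single estimator, computed from the path, follows the empirical law of the environment seen from the particle in \emph{every} uniformly elliptic environment on $\Z^d$. What makes this possible is volume growth: on a finitely generated group, such an estimator exists exactly when the growth is subexponential (Theorem~\ref{theo:main}). We then remove the bias due to the motion and estimate the law of the environment itself (Theorems~\ref{theo:generic} and~\ref{theo:law}). This gives the strong consistency of the MLE for dependent environments (Theorem~\ref{theo:mle}). Nothing is assumed about recurrence, transience or speed.

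The proof combines two classical ideas. The probabilities of loops determine a Markov chain up to a Doob transform \citep[see][]{LeJan}. Since loops can be concatenated, their probabilities form an algebra, and continuous functions of them can be estimated with arbitrarily small bias. This gives access to the bridges of the walk. On the other hand, the endpoint of a long bridge has little entropy, so most steps of the bridge are distributed almost as steps of the free walk. This is a form of the entropy argument of \cite{Avez} and \cite{KV}, which \cite{BC} and \cite{BDKY} extended to stationary environments. The use of these two facts for estimation appears to be new.

We assume uniform ellipticity, so the Beta environments of \cite{CFLLM} are not covered by our estimators (see however Remark~\ref{rema:elliptic}). We do not study asymptotic normality.

The paper has four further sections. Section~\ref{sect:results} contains the model and the statements, and Section~\ref{sect:ex} applies them to three families of environments. The consistency results are proved in Section~\ref{sect:consistency}. Section~\ref{sect:limits} deals with rates of convergence and with the two situations in which estimation is impossible.

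\section{Definitions, assumptions and results}\label{sect:results}

\subsection{Random walk in random environment}

Let $\Gamma$ be an infinite group with identity $o$ and a finite symmetric generating set $S\not\ni o$. Write $|x|$ for the word length and $B_n=\{x:|x|\le n\}$. The growth is \emph{subexponential} if $\log\#B_n=o(n)$. The main example is $\Z^d$ with $S=\{\pm e_1,\dots,\pm e_d\}$, for which we use additive notation.

An environment is a map $\w:\Gamma\times S\to[0,1]$ with $\sum_s\w(x,s)=1$ for all $x$. The set $\Omega$ of environments is compact for the product topology. For $\kappa>0$, let $\Omega_\kappa$ be the set of environments whose entries are all at least $\kappa$. An environment is \emph{uniformly elliptic} if it belongs to some $\Omega_\kappa$. Shifts are defined by $T_x\w(y,s)=\w(xy,s)$. We call a function on $\Omega$ \emph{local} if it is continuous and depends on finitely many sites, and $\|\cdot\|$ is the supremum norm. We fix a sequence $(f_i)_{i\ge1}$ of local functions that is dense in the unit ball of $C(\Omega)$.

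Under the quenched law $P_\w$, the walk is given by $X_0=o$, $X_{t+1}=X_tZ_{t+1}$ and
\[
P_\w(Z_{t+1}=s\mid\F_t)=\w(X_t,s),\qquad \F_t=\sigma(Z_1,\dots,Z_t).
\]
If the environment has law $\P$, the annealed law of the path is $\PP=\int P_\w\,\dd\P(\w)$. The \emph{environment seen from the particle} is the Markov chain $\bw_t=T_{X_t}\w$. A law on $\Omega$ is \emph{invariant} if it is preserved by this chain, and \emph{stationary} if it is preserved by the shifts. Unless stated otherwise, an \emph{estimator} is a sequence of probability measures on $\Omega$ whose $t$-th term is a function of $X_{[0,t]}=(X_0,\dots,X_t)$.

\subsection{Estimation of the environment seen from the particle}

Our first target is the empirical measure
\[
L_t=\frac1t\sum_{u=0}^{t-1}\delta_{\bw_u},
\]
which need not converge.

\begin{theo}(Universal consistency).\label{theo:main}
The following assertions are equivalent.
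\begin{itemize}
\item[i)] The group $\Gamma$ has subexponential growth.
\item[ii)] There is an estimator $\widehat L_t$ such that, for every uniformly elliptic $\w$, $P_\w$-almost surely,
\[
\widehat L_t(f)-L_t(f)\xrightarrow[t\to\infty]{}0\qquad\text{for all }f\in C(\Omega).
\]
\item[iii)] For every $\kappa>0$, two invariant laws on $\Omega_\kappa$ with the same annealed law are equal.
\end{itemize}
\end{theo}

On $\Z^d$ the construction can be made explicit, and the best possible error lies between two negative powers of $\log t$. We state this for the one-site marginal $L_t^o=t^{-1}\sum_{u<t}\delta_{\w(X_u,\cdot)}$. Let $\dd_1$ be the Wasserstein distance between laws on the simplex, which we equip with the $\ell^1$ norm.

\begin{theo}(Rates).\label{theo:rates}
Let $\Gamma=\Z^d$ and $0<\kappa\le1/(8d)$. There are constants $c,C>0$ such that for large $t$,
\[
\frac{c}{\log t}\le\inf_{\widehat\mu}\sup_{\w\in\Omega_\kappa}E_\w\,\dd_1(\widehat\mu,L_t^o)\le\frac{C}{(\log t)^{1/(2d+13)}},
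\]
where $\widehat\mu$ ranges over the laws on the simplex that are functions of $X_{[0,t]}$.
\end{theo}

\subsection{Estimation of the law of the environment}

In the rest of this section, $\Gamma=\Z^d$. The measure $L_t$ is biased towards the traps of the walk, and it may be very different from $\P$. We correct this by averaging in space. Let $\mathcal C_n$ be the family of connected subsets of $\Z^d$ that contain $0$ and have at most $n$ sites, and put
\[
A_Rf=\frac1{R^d}\sum_{x\in\{0,\dots,R-1\}^d}f\circ T_x,\qquad
D_n(g)(\w)=\frac1n\max_{A\in\mathcal C_n}\sum_{x\in A}|g(T_x\w)|.
\]

\begin{defi}
A local function $f$ has \emph{uniform mean} $v$ in the environment $\w$ if
\[
\inf_{R\ge1}\ \limsup_{n\to\infty}D_n(A_Rf-v)(\w)=0.
\]
\end{defi}

In words, no large connected set through the origin lies for a positive fraction in regions where the averages of $f$ are atypical. The next statement is again about a fixed environment.

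\begin{theo}(Spatial means).\label{theo:generic}
There is an estimator $\widehat\P_t$ such that, for every uniformly elliptic $\w$, $P_\w$-almost surely, $\widehat\P_t(f)\to v$ for every local function $f$ that has a uniform mean $v$ in $\w$.
\end{theo}

\begin{defi}
A local function $f$ \emph{concentrates at} $v$ under $\P$ if for every $\eps>0$ there is $\lambda>0$ such that, for all finitely supported $a:\Z^d\to[-1,1]$,
\begin{equation}\label{eq:conc}
\E\exp\Big(\lambda\sum_xa(x)\big(f(T_x\w)-v\big)\Big)\le\exp\Big(\lambda\eps\sum_x|a(x)|\Big).
\end{equation}
\end{defi}

This holds under uniform mixing with no rate, and in particular under finite range dependence (Lemma~\ref{lemm:mixing}).

\begin{theo}(Law of the environment).\label{theo:law}
Let $\P$ be a stationary law on some $\Omega_\kappa$. The estimator $\widehat\P_t$ converges weakly to $\P$, $\PP$-almost surely, in each of the following cases.
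\begin{itemize}
\item[i)] $d=1$ and $\P$ is ergodic.
\item[ii)] $d\ge1$ and every local function $f$ concentrates at $\E f$.
\end{itemize}
In contrast, for each $d\ge2$ there are two distinct stationary laws on $\Omega_{1/(6d)}$, both factors of an i.i.d.\ field, whose annealed laws are not mutually singular. No estimator is consistent for both.
\end{theo}

\subsection{Consistency of the maximum likelihood estimator}

Let $\Theta\subset\R^p$ be compact, and let $(\P^\theta)_{\theta\in\Theta}$ be stationary laws on a common set $\Omega_\kappa$, with annealed laws $\PP^\theta$.

\begin{assu}(Weak dependence).\label{assu:conc}
Every local function $f$ concentrates at $\E^\theta f$ under $\P^\theta$, with $\lambda$ depending on $f$ and $\eps$ but not on $\theta$.
\end{assu}

\begin{assu}(Regularity).\label{assu:reg}
There is a constant $C_0$ such that for every nearest neighbour path $\gamma$ of length $t$ starting at $0$ and all $\theta,\theta'$,
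\[
|\log\PP^\theta(\gamma)-\log\PP^{\theta'}(\gamma)|\le C_0t^{C_0}\|\theta-\theta'\|.
\]
\end{assu}

\begin{assu}(Identifiability).\label{assu:ident}
The map $\theta\mapsto\P^\theta$ is weakly continuous and one-to-one.
\end{assu}

Assumption~\ref{assu:ident} concerns the hidden environment only. Identifiability from the path is part of the conclusion. Let $\widehat\theta_t$ be any maximiser over $\Theta$ of the likelihood $\PP^\theta(X_{[0,t]})$.

\begin{theo}(Consistency of the MLE).\label{theo:mle}
Under Assumptions~\ref{assu:conc} to~\ref{assu:ident}, for every $\ts\in\Theta$, we have $\widehat\theta_t\to\ts$, $\PP^\ts$-almost surely.
\end{theo}

\section{Examples}\label{sect:ex}

We check concentration with the following criterion.

\begin{lemm}\label{lemm:mixing}
Suppose that for every $\eps>0$ there is $r$ such that $f$ depends only on the sites of $[-r,r]^d$ and, for every $x$, almost surely,
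\[
\Big|\E\big[f(T_x\w)\,\big|\,\w(y,\cdot),\ y\notin x+[-r,r]^d\big]-v\Big|\le\eps/2.
\]
Then \eqref{eq:conc} holds with $\lambda$ depending only on $d$, $\eps$, $r$ and a bound $b$ on $\|f-v\|$.
\end{lemm}

\begin{proof}
Split $\Z^d$ into its $q=(2r+1)^d$ classes modulo $2r+1$. Inside a class, each variable $f(T_x\w)-v$ has conditional mean at most $\eps/2$ in modulus given the preceding ones. By H\"older's inequality over the classes and Hoeffding's lemma, the logarithm of the left-hand side of \eqref{eq:conc} is at most $\sum_x(\lambda\eps|a(x)|+q\lambda^2b^2a(x)^2)/2$. Take $\lambda=\eps/(qb^2)$.
\end{proof}

\subsection{Environment with finite range of dependence}

\begin{exam}\label{ex:block}
Let $(\xi_x)_{x\in\Z^d}$ be i.i.d.\ with density $p_\theta$ with respect to a fixed measure, and let $\w(x,\cdot)=F_\theta(\xi_{x+y},\,y\in B_r)$. We suppose that the entries of $F_\theta$ are at least $\kappa$, and that $F_\theta$ and $\log p_\theta$ are Lipschitz in $\theta$, uniformly in their arguments.
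\end{exam}

Lemma~\ref{lemm:mixing} gives Assumption~\ref{assu:conc}. A path of length $t$ involves at most $t\,\#B_r$ of the variables $\xi_x$, which gives Assumption~\ref{assu:reg}. The MLE is therefore strongly consistent as soon as $\theta\mapsto\P^\theta$ is one-to-one. The example contains the walk among i.i.d.\ conductances bounded away from $0$ and $\infty$, with or without a bias. For $d=1$ it contains the unzipping model in which $\w(x,\cdot)$ depends on two consecutive bases through unknown binding energies.

\subsection{Markov random field environment}

\begin{exam}
The vectors $\w(x,\cdot)$ belong to a finite set $\mathcal E$ of positive probability vectors. Given all the other sites, $\w(x,\cdot)$ has law $\pi(\cdot\mid\w(x+s,\cdot),\,s\in S)$, for an unknown positive kernel $\pi$.
\end{exam}

For $e\in\mathcal E$ and a local $g$ that does not depend on the origin, consider a continuous extension to $\Omega$ of
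\[
\big(\1\{\w(0,\cdot)=e\}-\pi(e\mid\w(s,\cdot),\,s\in S)\big)\,g(\w).
\]
This function and its shifts satisfy Lemma~\ref{lemm:mixing} with $v=0$. So does any local function that vanishes on $\mathcal E^{\Z^d}$. By Lemma~\ref{lemm:animals} below and Theorem~\ref{theo:generic}, every limit point of $\widehat\P_t$ is almost surely a Gibbs measure for $\pi$. Hence one path determines $\pi$, whether or not there is a phase transition. For a fully observed field, consistency regardless of phase transitions was obtained by \cite{Comets92}.

\subsection{Environment with an absolutely continuous invariant law}

\begin{exam}
The law $\P$ is stationary and ergodic on $\Omega_\kappa$, and there is an invariant law $\Q\ll\P$.
\end{exam}

This covers ergodic conductances, doubly stochastic environments, and balanced environments \citep{Lawler}, with no mixing. In this situation $\Q$ is equivalent to $\P$ and the chain $(\bw_t)$ is ergodic under $\Q$ \citep{Kozlov}. Thus $\widehat L_t\to\Q$ almost surely by Theorem~\ref{theo:main}. By the spatial ergodic theorem, $\lim_R\lim_t\widehat L_t(A_Rf)=\E f$, so the path again determines $\P$.

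\section{Consistency}\label{sect:consistency}

All the consistency results come from one approximation property, which is proved in Subsection~\ref{sect:loops}. We apply it along time in Subsection~\ref{sect:time} and along the range of the walk in Subsection~\ref{sect:space}. Subsection~\ref{sect:mle} treats the MLE. Throughout this section, $\Gamma$ has subexponential growth.

\subsection{From loops to the environment}\label{sect:loops}

A \emph{clock of length} $\ell$ is a family of bounded stopping times $\sigma_0<\dots<\sigma_{\ell-1}$ such that $|X_{\sigma_{\ell-1}}|\le\ell$ for every path.

\begin{prop}\label{prop:key}
Let $f$ be local and $\kappa,\eps>0$. For all large $\ell$ and every clock of length $\ell$, there are $m\ge\ell$ and $G:S^m\to\R$ such that
\begin{equation}\label{eq:key}
\sup_{\w\in\Omega_\kappa}\Big|E_\w G(Z_1,\dots,Z_m)-\frac1\ell\sum_{j=0}^{\ell-1}E_\w f(\bw_{\sigma_j})\Big|\le\eps .
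\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the algebra of loops.} For a word $\gamma\in S^n$, define its weight by $W_\gamma(\w)=P_\w((Z_1,\dots,Z_n)=\gamma)$. Its endpoint is the product of its letters, and it is a \emph{loop} if the endpoint is $o$. Let $\mathcal W$ be the closure in $C(\Omega_\kappa)$ of the linear span of all the weights. Let $\mathcal L$ be the closure of the span of the weights of loops, the empty loop included. A finite linear combination of weights has the form $\w\mapsto E_\w G(Z_1,\dots,Z_m)$, with $m$ as large as we wish. It is thus enough to find an element of $\mathcal W$ within $\eps/2$ of the average in \eqref{eq:key}.

If $\beta$ is a loop, then $W_\beta W_\gamma=W_{\beta\gamma}$. Therefore $\mathcal L$ is a closed algebra containing the constants, and $\mathcal L\,\mathcal W\subset\mathcal W$. By the Weierstrass theorem, a continuous function of finitely many elements of $\mathcal L$ belongs to $\mathcal L$. If $\gamma$ and $\gamma'$ have the same endpoint and the word $\eta$ leads from it back to $o$, then
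\begin{equation}\label{eq:ratio}
W_{\gamma'}/W_\gamma=W_{\gamma'\eta}/W_{\gamma\eta}\in\mathcal L ,
\end{equation}
because the denominator is bounded away from $0$ on $\Omega_\kappa$.

\emph{Step 2: bridges.} Choose $k$ such that $f$ depends only on the sites of $B_{k-1}$. Let $p_k(\w)=(W_\eta(\w))_{\eta\in S^k}$ be the law of the first $k$ steps. On $\Omega_\kappa$, each $\w(x,s)$ with $x\in B_{k-1}$ is a ratio of two marginal probabilities of $p_k(\w)$. By Tietze's theorem, there is a continuous function $\Psi$ on the set of laws on $S^k$ such that $f=\Psi\circ p_k$ on $\Omega_\kappa$. It does not depend on $\ell$ or on the clock.

Put $\sigma=\sigma_{\ell-1}+k$ and $Y=X_\sigma\in B_{\ell+k}$. For $j<\ell$, let
\[
b_j=P_\w\big((Z_{\sigma_j+1},\dots,Z_{\sigma_j+k})\in\cdot\mid\F_{\sigma_j},Y\big).
\]
The word $(Z_1,\dots,Z_\sigma)$ takes its values in a finite set $\mathcal S$, and it equals $\gamma\in\mathcal S$ with probability $W_\gamma(\w)$. The atom of $\sigma(\F_{\sigma_j},Y)$ that contains $\gamma$ is a set $\mathcal S_j(\gamma)\subset\mathcal S$. This set does not depend on $\w$, and all its words have the same endpoint as $\gamma$. On this atom, $b_j$ gives to $\eta\in S^k$ the mass
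\begin{equation}\label{eq:bridge}
b_j(\gamma,\w)(\eta)=\frac{\sum_{\gamma'\in\mathcal S_j(\gamma)}\1\{(\gamma'_{\sigma_j+1},\dots,\gamma'_{\sigma_j+k})=\eta\}\,W_{\gamma'}/W_\gamma}{\sum_{\gamma'\in\mathcal S_j(\gamma)}W_{\gamma'}/W_\gamma}.
\end{equation}
By \eqref{eq:ratio}, this function of $\w$ is in $\mathcal L$. Hence
\begin{equation}\label{eq:inW}
\w\longmapsto\frac1\ell\sum_{j<\ell}E_\w\Psi(b_j)=\sum_{\gamma\in\mathcal S}W_\gamma(\w)\,\frac1\ell\sum_{j<\ell}\Psi(b_j(\gamma,\w))\quad\text{belongs to }\mathcal W.
\end{equation}

\emph{Step 3: entropy.} Let $H$ be the Shannon entropy under $P_\w$, and $\mathrm{KL}$ the Kullback--Leibler divergence. Given $\F_{\sigma_j}$ alone, the next $k$ steps have law $p_k(\bw_{\sigma_j})$. The symmetry of conditional mutual information gives
\[
E_\w\,\mathrm{KL}\big(b_j\,\|\,p_k(\bw_{\sigma_j})\big)=H(Y\mid\F_{\sigma_j})-H(Y\mid\F_{\sigma_j+k}).
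\]
Extend the clock by $\sigma_j=\sigma_{j-1}+1$ for $j\ge\ell$. The sequence $H_j=H(Y\mid\F_{\sigma_j})$ is non-increasing and non-negative, and $\sigma_j+k\le\sigma_{j+k}$. The sum of the above terms over $j<\ell$ is therefore at most $\sum_{j<\ell}(H_j-H_{j+k})\le kH_0\le k\log\#B_{\ell+k}$. By the inequalities of Pinsker and Jensen,
\begin{equation}\label{eq:entropy}
\frac1\ell\sum_{j<\ell}E_\w\big\|b_j-p_k(\bw_{\sigma_j})\big\|_1\le\Big(\frac{2k\log\#B_{\ell+k}}{\ell}\Big)^{1/2}.
\end{equation}
The right-hand side tends to $0$. Since $\Psi$ is uniformly continuous, there is $C$ such that $|\Psi(p)-\Psi(p')|\le\eps/4+C\|p-p'\|_1$ for all $p,p'$. As $\Psi(p_k(\bw_{\sigma_j}))=f(\bw_{\sigma_j})$, the function \eqref{eq:inW} is within $\eps/2$ of the average in \eqref{eq:key} when $\ell$ is large.
\end{proof}

\begin{rema}\label{rema:elliptic}
Assertion iii) of Theorem~\ref{theo:main} extends to invariant laws $\Q$ carried by environments with positive entries. Indeed, the annealed law gives all the joint moments of the loop weights under $W_\gamma\,\dd\Q$. These weights are bounded, so it gives their joint law, and hence the $\Q$-integral of \eqref{eq:inW} for the clock $\sigma_j=j$. The bound \eqref{eq:entropy} does not involve $\kappa$. Letting $\ell\to\infty$, we obtain $\Q(\Psi\circ p_k)$ for all $k$ and all continuous $\Psi$, and these numbers determine $\Q$.
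\end{rema}

\subsection{Averages along the path}\label{sect:time}

\begin{lemm}\label{lemm:azuma}
Let $\rho_0<\rho_1<\cdots$ be almost surely finite stopping times. Let $U_i$ be $\F_{\rho_i+m}$-measurable, with $|U_i|\le b$ and $|E_\w[U_i\mid\F_{\rho_i}]|\le\eps$. Then for $\delta>0$,
\[
P_\w\Big(\Big|\sum_{i<n}U_i\Big|>(\eps+\delta)n\Big)\le2m\exp\Big(-\frac{\delta^2n}{8m^2b^2}\Big).
\]
\end{lemm}

\begin{proof}
We have $\rho_i+m\le\rho_{i+m}$. Along each class of indices modulo $m$, the variables $U_i-E_\w[U_i\mid\F_{\rho_i}]$ are thus martingale differences bounded by $2b$. Apply Azuma's inequality to each class, with deviation $\delta n/m$.
\end{proof}

Take $G$ from Proposition~\ref{prop:key} with the clock $\sigma_j=j$, and define
\[
\widehat f_t=\frac1t\sum_{u=0}^{t-m}G(Z_{u+1},\dots,Z_{u+m}).
\]
Lemma~\ref{lemm:azuma} applies to $\rho_u=u$ and $U_u=G(Z_{u+1},\dots,Z_{u+m})-\ell^{-1}\sum_{j<\ell}f(\bw_{u+j})$, with $b=\|G\|+\|f\|$. For $\w\in\Omega_\kappa$ and $t>m$, it yields
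\begin{equation}\label{eq:time}
P_\w\Big(|\widehat f_t-L_t(f)|>\eps+\delta+\frac{m\|f\|}t\Big)\le2m\exp\Big(-\frac{\delta^2(t-m)}{8m^2b^2}\Big).
\end{equation}

\begin{proof}[Proof of i) $\Rightarrow$ ii) $\Rightarrow$ iii) in Theorem~\ref{theo:main}]
For each $j\ge\#S$, construct these statistics for $f_1,\dots,f_j$ with $\kappa=\eps=\delta=1/j$. By \eqref{eq:time}, we can choose an increasing sequence $(t_j)$ with the following property. For every $\w\in\Omega_{1/j}$, with probability at least $1-2^{-j}$, all the $j$ statistics have error at most $3/j$ at all times $t\ge t_j$. For $t_j\le t<t_{j+1}$, let $\widehat L_t$ be a probability measure $\mu$ that minimises the largest discrepancy between $\mu(f_i)$ and the $i$-th statistic, over $i\le j$. On the above event, comparison with $\mu=L_t$ gives $\max_{i\le j}|\widehat L_t(f_i)-L_t(f_i)|\le6/j$. The Borel--Cantelli lemma and the density of $(f_i)$ give ii).

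Now assume ii), and let $\Q$ be invariant on $\Omega_\kappa$, with annealed expectation $\EE$. By bounded convergence, $\Q(f)=\EE L_t(f)=\lim_t\EE\widehat L_t(f)$. The last expression depends only on the annealed law, and this is iii).
\end{proof}

\begin{rema}
On $\Z^d$, assertion ii) still holds if the positions are observed with i.i.d.\ Gaussian errors of known variance. A function $G$ on the finite set $S^m$ is a finite combination of characters. Evaluate each character at the noisy increments and divide by the characteristic function of their noise. This gives a bounded statistic whose conditional mean given the path is $G$. Given the path, the errors for different $u$ are centred and $m$-dependent, so an exponential bound like \eqref{eq:time} remains true.
\end{rema}

\subsection{Averages over connected sets}\label{sect:space}

From now on in this section, $\Gamma=\Z^d$. Let $\upsilon_j$ be the first time at which $j+1$ distinct sites have been visited, and put
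\[
\mathcal M_\ell g(\w)=\frac1\ell\sum_{j<\ell}E_\w g(\bw_{\upsilon_j}).
\]
The times $\sigma_j=\min(\upsilon_j,M+j)$, $j<\ell$, form a clock. In any $\ell$ consecutive steps, the walk follows a straight line with conditional probability at least $\kappa^\ell$. Hence $P_\w(\upsilon_{\ell-1}>M)\to0$ as $M\to\infty$, uniformly on $\Omega_\kappa$. Given $f$, $R$, $\kappa$ and $\eps$, Proposition~\ref{prop:key} thus provides, for all large $\ell$, a function $G$ such that $|E_\w G-\mathcal M_\ell A_Rf(\w)|\le\eps$ on $\Omega_\kappa$.

We use $G$ at well separated places. Let $\rho_0=0$, and let $\rho_i$ be the first time at which the walk is at distance at least $2\ell$ from each of $X_{\rho_0},\dots,X_{\rho_{i-1}}$. These stopping times are increasing and almost surely finite. The point $y_i=X_{\rho_i}$ is at distance exactly $2\ell$ from one of its predecessors. Define
\[
\widetilde f_n=\frac1n\sum_{i<n}G(Z_{\rho_i+1},\dots,Z_{\rho_i+m}),\qquad
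M_n(f)=\frac1n\sum_{i<n}\mathcal M_\ell A_Rf(T_{y_i}\w).
\]
The statistic $\widetilde f_n$ is a function of the path, and $M_n$ is a random probability measure on $\Omega$.

\begin{lemm}\label{lemm:space}
There is $c>0$ such that for all $\w\in\Omega_\kappa$ and $n\ge1$,
\begin{equation}\label{eq:space1}
P_\w\big(|\widetilde f_n-M_n(f)|>2\eps\big)\le2m\,\ee^{-cn}.
\end{equation}
Moreover, for every local $f$ and every $v\in\R$,
\begin{equation}\label{eq:space2}
|M_n(f)-v|\le3D_{3n\ell}(A_Rf-v)(\w).
\end{equation}
\end{lemm}

\begin{proof}
The first bound follows from Lemma~\ref{lemm:azuma}. For the second, let $g=A_Rf-v$. The first $\ell$ sites visited by a walk form a connected set. So for each $i$, there is a connected set $V_i\ni y_i$ with $\ell$ sites such that
\[
|\mathcal M_\ell g(T_{y_i}\w)|\le\frac1\ell\sum_{x\in V_i}|g(T_x\w)|.
\]
The sets $V_i\subset y_i+B_{\ell-1}$ are disjoint. Join each $y_i$, $i\ge1$, to a predecessor by a path of length $2\ell$. The union of these paths and of $V_0,\dots,V_{n-1}$ belongs to $\mathcal C_{3n\ell}$, which proves \eqref{eq:space2}.
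\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:generic}]
We first compare two scales $R$ and $R'$. We have
\begin{equation}\label{eq:shift}
\|A_{R'}f\circ T_x-A_{R'}f\|\le2\|f\|\,|x|/R',
\end{equation}
so that $\|A_{R'}f-A_{R'}A_Rf\|\le2d\|f\|R/R'$. Let $n\ge dR'$, $A\in\mathcal C_n$ and $y\in\{0,\dots,R'-1\}^d$. Then $A+y$ is contained in an element of $\mathcal C_{2n}$. Averaging over $y$ gives
\begin{equation}\label{eq:scales}
D_n(A_{R'}f-v)\le2D_{2n}(A_Rf-v)+2d\|f\|R/R'.
\end{equation}

For $j\ge2d$, carry out the above construction for $f_1,\dots,f_j$, with $R=j$, $\kappa=\eps=1/j$ and a common value $\ell_j$ of $\ell$. Choose $n_j\ge dj$ so large that the $j$ bounds \eqref{eq:space1} add up to at most $2^{-j}$. Write $M^{(j)}$ for the corresponding measure $M_{n_j}$. Let $\widetilde\P_j$ be a probability measure that minimises the largest discrepancy with the $j$ statistics. It is known at an almost surely finite stopping time. We set $\widehat\P_t=\widetilde\P_j$ for the largest $j\le t$ that is known at time $t$, with an arbitrary value if there is none. This index tends to infinity with $t$.

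As in Subsection~\ref{sect:time}, almost surely $\widetilde\P_j(f)-M^{(j)}(f)\to0$ for all $f\in C(\Omega)$. By \eqref{eq:space2} and \eqref{eq:scales}, for every $R$,
\[
|M^{(j)}(f)-v|\le6D_{6n_j\ell_j}(A_Rf-v)(\w)+6d\|f\|R/j .
\]
If $f$ has uniform mean $v$, we let $j\to\infty$ and then take the infimum over $R$.
\end{proof}

The next lemma is a counting argument in the spirit of greedy lattice animals \citep{CGGK}.

\begin{lemm}\label{lemm:animals}
Let $f$ and $v$ satisfy \eqref{eq:conc} for some $\eps$ and $\lambda$. There are $R$ and $n_0$, depending only on $d$, $\|f\|$, $\eps$ and $\lambda$, such that
\[
\P\big(D_n(A_Rf-v)>3\eps\big)\le\ee^{-\lambda\eps n/2},\qquad n\ge n_0.
\]
In particular, a function that concentrates at $v$ has uniform mean $v$ in $\P$-almost every environment.
\end{lemm}

\begin{proof}
Partition $\Z^d$ into cubes $z+\{0,\dots,K-1\}^d$ with corners $z\in K\Z^d$. Let $R=KL$ with an integer $L\ge\max(1,2d\|f\|/\eps)$, and let $g=A_Rf-v$. By \eqref{eq:shift}, $g(T_x\w)$ is within $\eps$ of its value at the corner of the cube of $x$. If $A\in\mathcal C_n$ has $n_z$ sites in the cube with corner $z$, then for suitable signs $s_z$,
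\[
\sum_{x\in A}|g(T_x\w)|\le\eps n+\sum_zs_zn_z\,g(T_z\w).
\]
The last sum equals $\sum_ya(y)(f(T_y\w)-v)$, where
\[
a(y)=R^{-d}\sum_zs_zn_z\1\{y-z\in\{0,\dots,R-1\}^d\}.
\]
We have $|a|\le R^{-d}K^dL^d=1$ and $\sum_y|a(y)|\le n$. For a fixed family $(s_zn_z)$, by \eqref{eq:conc} and Markov's inequality, this sum exceeds $2\eps n$ with probability at most $\ee^{-\lambda\eps n}$.

It remains to count the families. The set $A$ is the range of a path with at most $2n$ vertices, and $K$ consecutive vertices meet at most $2^d$ cubes. So $A$ meets at most $N=2^d(2n/K+1)$ cubes, which form a connected set containing the cube of the origin. There are at most $C_d^N$ such sets, and hence at most $(2C_dK^d)^N$ families. If $K$ is large, this is at most $\ee^{\lambda\eps n/2}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of i) and ii) in Theorem~\ref{theo:law}]
By Theorem~\ref{theo:generic}, it suffices that each $f_i$ almost surely has uniform mean $\E f_i$. In case ii) this is Lemma~\ref{lemm:animals}. In case i), every element of $\mathcal C_n$ lies in $(-n,n)$. The ergodic theorem then gives $\limsup_nD_n(A_Rf_i-\E f_i)\le2\E|A_Rf_i-\E f_i|$, which tends to $0$ as $R\to\infty$.
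\end{proof}

\subsection{Identification of the parameter by the likelihood}\label{sect:mle}

We pass from exponentially consistent tests to the likelihood, a method which goes back to \cite{Schwartz}. Let $\tau_n=\inf\{t:|X_t|=n\}$. Our tests have errors of order $\ee^{-cn}$ at time $\tau_n$, while the size of a suitable net of $\Theta$ is polynomial in time. We therefore need a bound on $\tau_n$. Its proof uses the Lyapunov exponents of \cite{Zerner}.

\begin{lemm}\label{lemm:exit}
Let $\P$ be stationary on $\Omega_\kappa$, and suppose that every local $f$ concentrates at $\E f$. Then $\log\tau_n=o(n)$, $\PP$-almost surely.
\end{lemm}

\begin{proof}
By \eqref{eq:conc}, $A_Rf\to\E f$ in probability for all local $f$, so $\P$ is ergodic. Let $\ee^{-\alpha(x,y)}$ be the quenched probability that the walk started at $x$ ever hits $y$. The function $\alpha$ satisfies the triangle inequality, and $0\le\alpha(x,y)\le|x-y|\log(1/\kappa)$.

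Fix $\eps>0$. We claim that $\E\alpha(0,z)<\eps|z|$ for some $z\ne0$. Suppose not. By Kingman's theorem, $\alpha(0,kz)/k$ converges almost surely and in $L^1$ for each $z$. The Lipschitz bound makes the limit invariant under all shifts, so it is a constant, which is at least $\eps|z|$. Approximating all directions by finitely many such $z$ and using the Lipschitz bound again, we get $\alpha(0,y)\ge\eps|y|/2$ for all but finitely many $y$. This contradicts $\sum_{|y|=n}\ee^{-\alpha(0,y)}\ge1$, and the claim follows.

Let $g(\w)=-\log P_\w(\text{the walk hits $z$ within $M$ steps})$. By dominated convergence, $\E g\le\eps|z|$ for some $M\ge|z|$. On $\Omega_\kappa$, $g$ coincides with a local function. Put $K=\lceil2n/|z|\rceil$. By \eqref{eq:conc} and the Borel--Cantelli lemma, almost surely, for large $n$ and all $x\in B_n$,
\[
\sum_{k<K}g(T_{x+kz}\w)\le(\eps|z|+2\eps)K\le7\eps n.
\]
From any $x$ with $|x|<n$, the walk therefore reaches $x+Kz\notin B_n$ within $MK$ steps with probability at least $\ee^{-7\eps n}$. Hence $P_\w(\tau_n>MK\lceil\ee^{8\eps n}\rceil)\le\exp(-\ee^{\eps n})$. This is summable, and $\eps$ is arbitrary.
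\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:mle}]
Let $f$ be local and $\eps>0$. By Assumption~\ref{assu:conc} and Lemmas~\ref{lemm:space} and~\ref{lemm:animals}, we can choose $R$, $\ell$, $G$ and $c>0$, independently of $\theta$, such that for large $n$,
\begin{equation}\label{eq:test}
\sup_{\theta\in\Theta}\PP^\theta\big(|\widetilde f_n-\E^\theta f|>11\eps\big)\le\ee^{-cn}.
\end{equation}
Up to time $\rho_{n-1}$, the walk stays in $B_{2\ell(n-1)}$. So $\widetilde f_n$ is $\F_{\tau_{2\ell n+m}}$-measurable.

Fix $\delta>0$ and let $\Theta_\delta=\{\theta\in\Theta:\|\theta-\ts\|\ge\delta\}$. By Assumption~\ref{assu:ident} and compactness, there are $\eps>0$ and finitely many local functions such that each $\theta\in\Theta_\delta$ satisfies $|\E^\theta f-\E^\ts f|>22\eps$ for one of them. Consider the event that all the corresponding statistics are within $11\eps$ of $\E^\ts f$. By \eqref{eq:test} and a linear change of the index, we obtain events $E_n\in\F_{\tau_n}$ and a new constant $c>0$ such that for large $n$,
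\[
\PP^\ts(E_n^c)\le\ee^{-cn},\qquad\sup_{\theta\in\Theta_\delta}\PP^\theta(E_n)\le\ee^{-cn}.
\]
Let $\Lambda_t^\theta=\PP^\theta(X_{[0,t]})/\PP^\ts(X_{[0,t]})$. A change of measure at the first time $t\ge\tau_n$ at which $\Lambda_t^\theta\ge\ee^{-1}$ shows that for $\theta\in\Theta_\delta$,
\begin{equation}\label{eq:ville}
\PP^\ts\big(E_n\cap\{\exists t\ge\tau_n:\Lambda^\theta_t\ge\ee^{-1}\}\big)\le\ee\,\PP^\theta(E_n)\le\ee^{1-cn}.
\end{equation}
Put $\eta=c/(2pC_0)$. Let $\mathcal N_n\subset\Theta_\delta$ be a net of mesh $C_0^{-1}\ee^{-C_0\eta n}$ with $O(\ee^{cn/2})$ points. Summing \eqref{eq:ville} over the net, we see that almost surely, for large $n$, we have $\Lambda_t^\theta<\ee^{-1}$ for all $\theta\in\mathcal N_n$ and $t\ge\tau_n$. By Assumption~\ref{assu:reg}, $\Lambda^\theta_t<1$ for all $\theta\in\Theta_\delta$ and $\tau_n\le t\le\ee^{\eta n}$. By Lemma~\ref{lemm:exit}, $\tau_{n+1}\le\ee^{\eta n}$ for large $n$, so these intervals cover all large times. Since $\Lambda_t^{\widehat\theta_t}\ge1$, we conclude that $\widehat\theta_t\notin\Theta_\delta$ for large $t$.
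\end{proof}

\section{Performances and obstructions}\label{sect:limits}

\subsection{Rates of convergence}

\begin{proof}[Proof of the upper bound in Theorem~\ref{theo:rates}]
Here $C$ denotes constants that depend only on $d$ and $\kappa$. Let $\Psi$ be a $1$-Lipschitz function on the simplex that vanishes at its centre, and let $f(\w)=\Psi(\w(0,\cdot))$. We follow the proof of Proposition~\ref{prop:key} with $k=1$ and $\sigma_j=j$, so that $\mathcal S=S^\ell$. By \eqref{eq:entropy}, the function \eqref{eq:inW} is within $C\sqrt{\log\ell/\ell}$ of the average in \eqref{eq:key}. We now approximate $\psi_\gamma(\w)=\ell^{-1}\sum_j\Psi(b_j(\gamma,\w))$ explicitly.

Consider the closed paths of length $2$ or $4$ in the cube $[-\ell,\ell]^d$, with any starting point. Let $u_1,\dots,u_N\in[\kappa^4,1]$ be the products of the transition probabilities along them, so $N\le C\ell^d$. Two words of length $\ell$ with the same endpoint can be brought to the same word by at most $C\ell^2$ exchanges of adjacent letters and deletions of backtracks. A deletion divides the weight by some $u_i$. An exchange multiplies it by some $u_i/u_{i'}$, as one sees by closing both two-step segments with the same return path. Each ratio in \eqref{eq:bridge} thus equals $\prod_iu_i^{n_i}$, with $\sum_i|n_i|\le C\ell^2$.

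With this substitution, \eqref{eq:bridge} makes sense for all $u\in[\kappa^4,1]^N$, and $\psi_\gamma=\varphi_\gamma(u)$ for a function $\varphi_\gamma$ that is bounded by $2$ and $C\ell^2$-Lipschitz for the supremum norm. Extend it to $[0,1]^N$ by replacing $u_i$ with $\max(u_i,\kappa^4)$. Its Bernstein polynomial of degree $J=\ell^6$ in each variable is the mean of $\varphi_\gamma$ at independent binomial proportions. By Hoeffding's inequality, the approximation error is at most $C\ell^2\sqrt{\log(2N)/J}\le C\sqrt{\log\ell}/\ell$. The absolute values of the coefficients add up to at most $2\cdot3^{NJ}$.

Let $\beta$ be a loop from $0$ that crosses each edge of a spanning tree of the cube once in each direction. Then $W_\beta=\prod_{i\in I}u_i$ for some set $I$. Multiply the Bernstein polynomial by $\prod_{i\in I}(1-(1-u_i)^J)$, which is within $N(1-\kappa^4)^J$ of $1$ on $\Omega_\kappa$. Every monomial of the product is divisible by $W_\beta$. Since $\beta$ visits the whole cube, we can insert the remaining closed paths into it. So each monomial is the weight of a loop from $0$ of length at most $CNJ$. Multiplying by $W_\gamma$ and summing over $\gamma$, we obtain \eqref{eq:key} with
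\[
\eps=C\sqrt{\log\ell/\ell},\qquad m\le C\ell^{d+6},\qquad\|G\|\le\exp(C\ell^{d+6}).
\]

Take the largest $\ell$ for which the last bound is at most $t^{1/8}$, so that $\ell$ is of order $(\log t)^{1/(d+6)}$. With $\delta=1/\ell$, the right-hand side of \eqref{eq:time} is at most $\ee^{-\sqrt t}$ for large $t$. The functions $\Psi$ admit a $1/\ell$-net with at most $\exp(C\ell^{2d})$ elements. Let $\widehat\mu$ minimise the largest discrepancy with the statistics $\widehat f_t$ over this net. By Kantorovich duality, $\dd_1(\widehat\mu,L_t^o)\le C\sqrt{\log\ell/\ell}$ outside an event of probability $\exp(C\ell^{2d}-\sqrt t)$. Since $\dd_1\le2$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theo:rates}]
We match moments, as \cite{TKV} do for binomial mixtures. Let $m=\lceil3\log(2t)\rceil$ and $a_i=\frac23+\frac{i}{12(m+1)}$ for $0\le i\le m+1$. Let $\nu$ (resp.\ $\nu'$) give mass $2^{-m}\binom{m+1}i$ to $a_i$ for even (resp.\ odd) $i$. The two laws have the same moments up to order $m$. Draw the variables $\w(x,e_1)$ independently from $\nu$ or from $\nu'$, and share the remaining mass equally between the other directions. These environments are in $\Omega_\kappa$.

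A path that leaves no site more than $m$ times has the same annealed probability in both cases. After each visit to a site, the walk never returns with probability at least $1/3$. The other paths of length $t$ thus have total probability at most $t(2/3)^m\le1/2$, and the two laws of $X_{[0,t]}$ are within $1/2$ in total variation. In the two cases, $L_t^o$ is carried by two fixed sets at distance at least $1/(12(m+1))$. Any estimator therefore makes an error of at least $1/(24(m+1))$ with probability at least $1/4$ in one of the cases.
\end{proof}

\subsection{Groups of exponential growth}

\begin{proof}[Proof of iii) $\Rightarrow$ i) in Theorem~\ref{theo:main}]
Suppose that the growth is not subexponential. The sizes of the spheres $\Sigma_N=\{x:|x|=N\}$ are submultiplicative, so there is $g>0$ such that $\#\Sigma_N\ge\ee^{gN}$ for all $N$. Put $q=\#S$ and $\delta=g/(2\log(q+1))$. Choose $0<z\le1/(2q)$ such that $q(qz)^\delta<1$. Let $K(x,y)$ be the sum of $z^{n}$ over all paths from $x$ to $y$, where $n$ is the length of the path. Then
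\[
K(x,y)=\1\{x=y\}+z\sum_{s\in S}K(xs,y),\qquad z^{|x^{-1}y|}\le K(x,y)\le2(qz)^{|x^{-1}y|}.
\]
For a law $\mu$ on $\Sigma_N$, define
\[
h_\mu(x)=\sum_y\mu(y)\frac{K(x,y)}{K(o,y)},\qquad\w^\mu(x,s)=z\,\frac{h_\mu(xs)}{h_\mu(x)}\quad\text{for }|x|<N,
\]
and let $\w^\mu(x,\cdot)$ be uniform for $|x|\ge N$. The identity for $K$ shows that $\w^\mu$ is an environment. It also gives $K(xs,y)\ge zK(x,y)$, so that $\w^\mu\in\Omega_{z^2}$. A word $\gamma$ of length $n\le N$ with endpoint $x$ has weight $W_\gamma(\w^\mu)=z^nh_\mu(x)$, which is affine in $\mu$.

We compare two experiments. In the first, the environment is $\w^\mu$ with $\mu$ uniform on $\Sigma_N$. In the second, it is $\w^{\delta_\xi}$ with $\xi$ a uniform point of $\Sigma_N$. The first $N$ steps have the same law in both. Let $\Q_N$ and $\Q_N'$ be the laws of $\bw_U$ in the two experiments, where $U$ is an independent uniform time in $\{0,\dots,N-1\}$. For every word $\gamma$ of length $n$, we have $|\Q_N(W_\gamma)-\Q'_N(W_\gamma)|\le n/N$. Take a subsequence along which $\Q_N\to\Q$ and $\Q_N'\to\Q'$. The transition kernel of $(\bw_t)$ preserves continuity, so $\Q$ and $\Q'$ are invariant laws on $\Omega_{z^2}$. They have the same annealed law.

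It remains to show that $\Q\ne\Q'$. Let $f(\w)=-\sum_s\w(o,s)\log\w(o,s)$. By the chain rule, with entropies computed in the second experiment,
\[
N\big(\Q_N(f)-\Q'_N(f)\big)=H(X_{[0,N]})-H(X_{[0,N]}\mid\xi)\ge\log\#\Sigma_N-H(\xi\mid X_N).
\]
Given $\xi$, a word of length $N$ with endpoint $x$ has probability $z^NK(x,\xi)/K(o,\xi)\le K(x,\xi)$. So the distance from $X_N$ to $\xi$ exceeds $\delta N$ with probability at most $2q^N(qz)^{\delta N}$, which tends to $0$. Since $\#B_r\le(q+1)^r$, it follows that
\[
H(\xi\mid X_N)\le\delta N\log(q+1)+o(N)=gN/2+o(N).
\]
Hence $\Q(f)-\Q'(f)\ge g/2$, and iii) fails.
\end{proof}

\subsection{An ergodic environment that cannot be identified}

The construction below uses the idea of \cite{ZM} and \cite{BZZ}, who make the walk follow a thickened stationary tree. An explicit superharmonic function keeps the verification short.

\begin{proof}[Proof of the last assertion of Theorem~\ref{theo:law}]
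Let $d\ge2$. Independently for each $x$, let $\pi(x)$ be $x+e_1$ or $x+e_2$ with probability $1/2$. Put $h(x)=\sup\{k:x\in\pi^k(\Z^d)\}$, so that $h(\pi(x))\ge h(x)+1$. In each plane parallel to $e_1$ and $e_2$, the orbits of $\pi$ are coalescing simple random walks. The probability that $h(0)\ge k$ is their density after $k$ steps. It equals the probability that two neighbouring walks have not yet met, which is $O(k^{-1/2})$. Almost surely, $h$ is therefore finite, and $h(y)\le|y|^{2d+2}$ for all but finitely many $y$. Define
\[
u_y=\frac1{h(y)+1},\qquad v_y=\frac1{(h(y)+1)(h(y)+2)},\qquad\Phi(x)=\min_{y}\big(u_y+v_y2^{|x-y|}\big).
\]
The minimum is attained, and $\Phi(x)>0$. Let $y(x)$ be the first minimiser in lexicographic order. If $y(x)\ne x$, the preferred step at $x$ is the first element of $S$, in a fixed order, that decreases the distance to $y(x)$. If $y(x)=x$, it is $\pi(x)-x$. In the environment $\w$, the walk takes the preferred step with probability $2/3$, and a uniform step with probability $1/3$.

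The function $\Phi$ is superharmonic for $\w$. If $y=y(x)\ne x$, then one step from $x$ multiplies $2^{|\cdot-y|}$ on average by at most $\frac23\cdot\frac12+\frac13\cdot2=1$. If $y(x)=x$, then $\Phi(x)=u_x+v_x$. In that case $\Phi\le\Phi(x)+v_x$ at every neighbour of $x$, while
\[
\Phi(\pi(x))\le u_{\pi(x)}+v_{\pi(x)}\le u_x=\Phi(x)-v_x .
\]
In both cases, the mean of $\Phi$ after one step is at most $\Phi(x)$.

Choose $a>0$ such that $\Phi(0)\ge a$ with positive probability. Since $\Phi(\pi^k(0))\to0$, stationarity shows that $\Phi(0)<a$ with positive probability as well. Let $\w'$ be equal to $\w$ on $\{\Phi<a\}$ and uniform on $\{\Phi\ge a\}$. Both environments are factors of an i.i.d.\ field and belong to $\Omega_{1/(6d)}$. Their laws differ, because $\w(0,\cdot)$ is never uniform.

When $\Phi(0)<a$, the supermartingale inequality shows that the walk in $\w$ never visits $\{\Phi\ge a\}$ with probability at least $1-\Phi(0)/a>0$. The laws $P_\w$ and $P_{\w'}$ coincide on that event. After averaging over the arrows $\pi$, we obtain a non-zero measure on paths that is dominated by both annealed laws. An estimator that is consistent for both environments would converge to two different limits under this measure, which is impossible.
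\end{proof}

\end{document}
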